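\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{One-dimensional metric foliations of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Sb}{\overline{S}}

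\begin{document}

\begin{abstract}
The trajectories of a Killing field are locally equidistant, but a foliation by locally equidistant curves need not come from any Killing field, even on a homogeneous three-sphere.

We prove that on a closed Einstein manifold, of any dimension, every such foliation is locally generated by a Killing field. No symmetry of the manifold is assumed. The result extends to closed manifolds with parallel Ricci tensor and, for simply connected Einstein manifolds, to singular foliations by circles and points.
\end{abstract}
\maketitle

\setcounter{secnumdepth}{1}

\section{\bf Introduction}

Call a smooth foliation of a Riemannian manifold \textit{metric} (or \textit{Riemannian}) if it is given locally by the fibers of a Riemannian submersion, and \textit{homogeneous} if it is given locally by the orbits of a group of isometries. The second property implies the first. A central question in the subject \cite{GrWa} asks which manifolds force the two to be equivalent. For one-dimensional leaves, the question is whether a family of locally equidistant curves must consist of the trajectories of a Killing field.

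Gromoll and Grove showed that it must on round spheres and Euclidean spaces \cite{GrGr1}, and the classification on round spheres is now complete in all leaf dimensions \cite{GrGr2, LyWi}. On hyperbolic spaces the answer is negative \cite{GrGr1, LeYi}. In relativity, one-dimensional metric foliations appear as Born rigid motions, and the Lorentzian counterpart of the theorem of Gromoll and Grove is the Herglotz--Noether theorem \cite{He, No, Hu}. Wahlquist and Estabrook \cite{WaEs} studied its validity in four-dimensional Einstein spacetimes.

In variable curvature, the answer is affirmative for compact Lie groups with bi-invariant metrics, by Munteanu \cite{Mu}, and for Riemannian submersions from $S^2\times\mathbb{R}$, by Gromoll and Tapp \cite{GrTa}. Mainkar and Schmidt \cite{MaSc} proved that, among homogeneous three-spheres, it is affirmative exactly for the naturally reductive ones. Recently, Lin, Mendes, and Radeschi \cite{LMR} proved that manifold submetries of compact normal homogeneous spaces have basic mean curvature, which gives homogeneity for metric foliations of these spaces by circles. All of these results concern homogeneous manifolds, and their proofs use detailed knowledge of the curvature tensor or of the geodesics. We show that the Einstein equation alone suffices.\\

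\noindent \textbf{Main Theorem.} \textit{Every one-dimensional metric foliation of a closed Einstein manifold is homogeneous. More generally, the same holds for every closed Riemannian manifold with parallel Ricci tensor.}\\

The Main Theorem contains the cases of round spheres and of bi-invariant metrics, and it covers all compact locally symmetric spaces. It also applies to manifolds whose full curvature tensor and geodesics are not known. Examples are the closed Sasaki--Einstein manifolds and the inhomogeneous Einstein metrics on standard and exotic spheres of \cite{Bo, BGK}. It applies as well to the left-invariant Einstein metric on $G_2$ found in \cite{Ni}, which is not a geodesic orbit metric and hence not naturally reductive. So, in higher dimensions, homogeneity of all one-dimensional metric foliations does not characterize natural reductivity.

None of the hypotheses can simply be dropped. Compactness is needed because of hyperbolic space. The Einstein condition cannot be replaced by homogeneity or by curvature pinching, since the inhomogeneous foliations of \cite{MaSc} occur for left-invariant metrics on $S^3$ arbitrarily close to the round one. The twistor fibration $\mathbb{CP}^3\to S^4$ shows that the conclusion fails for two-dimensional leaves. On the other hand, Berger spheres are not Einstein, so the theorem of \cite{MaSc} is not a special case of ours. We also make no claim about the local problem or about noncompact Ricci-flat manifolds.

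By a theorem of Ghys \cite{Gh}, a one-dimensional metric foliation of a closed simply connected manifold is generated by a Killing field of \textit{some} metric. The task is to produce a Killing field of the \textit{given} metric, and this is done by the first of the two theorems below. The second reduces the case of parallel Ricci tensor to the Einstein case. A tensor on the orthogonal distribution of a foliation is called \textit{basic} if it is locally pulled back from the space of leaves.

\begin{thm}\label{main1}
Let $(M,g)$ be a closed Riemannian manifold, and let $X\not\equiv 0$ be a vector field on $M$ that is Killing for some Riemannian metric, not necessarily $g$. Suppose that the following hold for $g$ on the set $M_0=\{X\neq 0\}$.
\begin{enumerate}
\item The orbits of $X$ form a metric foliation.
\item The unit field $V=X/|X|$ is everywhere an eigenvector of the Ricci tensor.
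\item The function $\Ric(V,V)$ and the restriction of $\Ric$ to $V^{\perp}$ are basic.
\end{enumerate}
Then $g$ has a Killing field with the same zeros and the same orbits as $X$.
\end{thm}

Conditions (2) and (3) are automatic when $g$ is Einstein. For any $g$, conditions (1) and (3) are necessary for the conclusion.

\begin{thm}\label{main2}
Let $M$ be a closed Riemannian manifold with a parallel orthogonal splitting $TM=E_1\oplus E_2$. A one-dimensional metric foliation of $M$ is either homogeneous, or else its tangent line field lies in one of the two summands and is parallel along the other.
\end{thm}

These results have the following global consequences.

\begin{cor}\label{global}
Let $M$ be a closed Einstein manifold.
\begin{enumerate}
\item If $M$ is simply connected, its one-dimensional metric foliations are exactly the orbit foliations of its nowhere vanishing Killing fields. In particular, there are none if the isometry group is finite.
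\item Every Riemannian submersion from $M$ whose fibers are coherently oriented circles is the quotient map of a free isometric circle action.
\item If $M$ is simply connected, every singular Riemannian foliation of $M$ whose leaves are circles and points, not all points, is the orbit decomposition of an isometric circle action.
\end{enumerate}
\end{cor}

To prove Theorem \ref{main1}, we compare the Ricci equations of the foliation with their averages along the leaves. The quadratic terms of these equations turn out to be compatible with averaging. The differences then satisfy an identity, Proposition \ref{identity}, in which a divergence equals a sum of squares. Integrating it leaves a Riccati equation along horizontal geodesics, and that equation has no nonzero global solution.

Section 2 fixes notation and records the structure equations, and Section 3 develops the averaging operator. Sections 4 and 5 contain the proofs of Theorems \ref{main1} and \ref{main2}. The Main Theorem and Corollary \ref{global} are deduced in Section 6.

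\section{\bf Preliminaries.}

Manifolds are smooth, connected, and of dimension at least two. Vectors and one-forms are identified by the metric $g=\la\cdot,\cdot\ra$.

\subsection{One-dimensional metric foliations.}

Let $\F$ be a one-dimensional foliation of $(M,g)$ and $V$ a local unit vector field tangent to it. Write $\theta=\la V,\cdot\ra$, let $\Hc=V^{\perp}$ be the \textit{horizontal} distribution, and let $\kappa=\la\n_VV,\cdot\ra$ be the \textit{mean curvature form}. The form $\kappa$ does not depend on the sign of $V$.

The foliation is metric exactly when $(Y,Z)\mapsto\la\n_YV,Z\ra$ is skew-symmetric on $\Hc$. Assume this from now on. Then there is a two-form $\Omega$ with $\Omega(V,\cdot)=0$ such that
\begin{equation}\label{nablaV}
\la\n_YV,Z\ra=\theta(Y)\kappa(Z)+\tfrac12\Omega(Y,Z)
\end{equation}
for all vectors $Y,Z$. A geodesic that is horizontal at one time is horizontal at all times. From (\ref{nablaV}),
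\begin{equation}\label{dtheta}
d\theta=\theta\wedge\kappa+\Omega,\qquad \Lie_V\theta=\kappa,\qquad \dv V=0,
\end{equation}
and for every smooth function $f$,
\begin{equation}\label{killing}
\Lie_{fV}\,g=\theta\otimes(f\kappa+df)+(f\kappa+df)\otimes\theta.
\end{equation}
So, for $f>0$, the field $fV$ is Killing if and only if $\kappa=-d\log f$. This gives a standard criterion (see \cite{GrGr1, MaSc}).

\begin{lem}\label{closed}
A one-dimensional metric foliation is homogeneous if and only if $d\kappa=0$. On a simply connected manifold, it is then the orbit foliation of a nowhere vanishing Killing field.
\end{lem}

We use one global result from foliation theory.

\begin{thm}[Ghys \cite{Gh}]\label{ghys}
If $\F$ is a metric foliation of a closed simply connected manifold, then there is a Riemannian metric $g'$ for which $\F$ is metric and all leaves are minimal.
\end{thm}

For one-dimensional leaves, (\ref{killing}) shows that a $g'$-unit vector field tangent to $\F$ is a Killing field of $g'$.

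\subsection{Horizontal tensors.}

A covariant tensor field $S$ is \textit{horizontal} if it vanishes whenever one of its arguments is $V$. Functions count as horizontal tensors. A horizontal tensor is basic if and only if $\Lie_VS=0$. The transverse metric $g-\theta\otimes\theta$ is basic. So is the pullback $\Ric^B$ of the Ricci tensor of a local quotient $B$.

For a horizontal tensor $S$, let $DS$ be the horizontal tensor that agrees with $\n S$ on horizontal arguments. If $S$ is the pullback of a tensor on $B$, then $DS$ is the pullback of its covariant derivative. In particular, $D$ takes basic tensors to basic tensors.

Indices refer to a local orthonormal frame $\{e_i\}$ of $\Hc$, and repeated indices are summed. We write $D_iS_{j\ldots}$ for the components of $DS$, and put $S_{(ij)}=\frac12(S_{ij}+S_{ji})$. Norms are sums of squares of all components, so that $|\Omega|^2=\Omega_{ij}\Omega_{ij}$. For a horizontal one-form $Y$ we have $(\n_VY)(V)=-\la\kappa,Y\ra$, and therefore
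\begin{equation}\label{div}
\dv Y=D_iY_i-\kappa_iY_i.
\end{equation}

\subsection{The Ricci tensor.}

Define a horizontal symmetric tensor $Q$ by
$$Q_{ij}=\Omega_{ik}\Omega_{jk}.$$
It is positive semidefinite and has trace $|\Omega|^2$. For one-dimensional fibers, O'Neill's formulas \cite[Proposition 9.36]{Be} read
\begin{align}
\Ric(V,V)&=D_i\kappa_i-|\kappa|^2+\tfrac14|\Omega|^2,\label{VV}\\
\Ric(V,e_j)&=-\tfrac12\left(D_i\Omega_{ij}-2\kappa_i\Omega_{ij}\right),\label{VH}\\
\Ric(e_i,e_j)&=\Ric^B_{ij}+D_{(i}\kappa_{j)}-\kappa_i\kappa_j-\tfrac12Q_{ij}.\label{HH}
\end{align}
These formulas do not require $\kappa$ or $\Omega$ to be basic. The first two also follow directly by taking the divergence of (\ref{nablaV}) in the variable $Z$, since $\dv V=0$.

The next lemma is the analogue of the formula for the divergence of the Maxwell stress tensor in Kaluza--Klein theory.

\begin{lem}\label{stress}
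If $V$ is everywhere an eigenvector of the Ricci tensor, then
\begin{equation}\label{divQ}
D_iQ_{ij}-\kappa_iQ_{ij}=\tfrac14D_j|\Omega|^2+\tfrac12|\Omega|^2\kappa_j.
\end{equation}
\end{lem}

\begin{proof}
Differentiate the first equation in (\ref{dtheta}) and restrict to $\Hc$. This gives $d\Omega+\kappa\wedge\Omega=0$ on $\Hc$, that is,
$$D_i\Omega_{jk}+D_j\Omega_{ki}+D_k\Omega_{ij}=-\kappa_i\Omega_{jk}-\kappa_j\Omega_{ki}-\kappa_k\Omega_{ij}.$$
Contracting with $\Omega_{ik}$ yields
$$2\,\Omega_{ik}D_i\Omega_{jk}-\tfrac12D_j|\Omega|^2=-2\kappa_iQ_{ij}+|\Omega|^2\kappa_j.$$
By (\ref{VH}) and the hypothesis, $(D_i\Omega_{ik})\Omega_{jk}=2\kappa_iQ_{ij}$. Substitute these two equations into $D_iQ_{ij}=(D_i\Omega_{ik})\Omega_{jk}+\Omega_{ik}D_i\Omega_{jk}$.
\end{proof}

\section{\bf Averaging along the leaves.}\label{averaging}

In this section $M$ is closed and $X\not\equiv0$ is a Killing field of an auxiliary metric $g'$. We assume that the orbits of $X$ form a metric foliation $\F$ of $M_0=\{X\neq0\}$ with respect to $g$. No curvature assumption is made. All geometric quantities refer to $g$, and we put
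$$f=|X|,\qquad V=X/f.$$

The zero set $M\setminus M_0$ is a finite, possibly empty, union of closed submanifolds of codimension at least two \cite[Chapter II, Theorem 5.3]{Ko}. The closure of the flow of $X$ in the isometry group of $g'$ is a torus $T$. It acts smoothly on $M$ and preserves $X$. Hence it preserves $M_0$, and it acts on horizontal tensors by pullback.

For horizontal $S$ we have $\Lie_XS=f\Lie_VS$. Therefore a horizontal tensor on $M_0$ is basic if and only if it is $T$-invariant. In particular the transverse metric is $T$-invariant, so the action of $T$ commutes with contractions of horizontal tensors.

\begin{defn}
Let $dt$ be the Haar probability measure on $T$, and put $\ell=\int_Tt^*f\,dt$. The \textit{average} of a horizontal tensor $S$ on $M_0$ is
$$\Sb=\frac1\ell\int_Tt^*(fS)\,dt.$$
\end{defn}

The tensor $\Sb$ is smooth and basic, and it equals $S$ when $S$ is basic. Averaging commutes with contraction, with symmetrization, and with taking the tensor product with a basic tensor.

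\begin{rem}\label{circle}
If $X$ generates a free circle action of period one, then $\ell$ is the length of the orbit and $\Sb$ is the mean of $S$ over the orbit with respect to arc length. In general, averaging is the basic projection of \'Alvarez L\'opez \cite{Al} and Park and Richardson \cite{PaRi}, extended to tensors. Parts (1)--(3) of the next lemma have counterparts for differential forms in those papers.
\end{rem}

\begin{lem}\label{average}
Let $S$ be a horizontal tensor on $M_0$.
\begin{enumerate}
\item $\int\la S,C\ra\,d\vol=\int\la\Sb,C\ra\,d\vol$ for each basic tensor $C$ of the same rank with compact support in $M_0$.
\item $\kb=-d\log\ell$.
\item The average of $DS-\kappa\otimes S$ is $D\Sb-\kb\otimes\Sb$.
\item The function $\ell$ is Lipschitz on $M$ and vanishes exactly on $M\setminus M_0$. The function $\ell\,|\kappa-\kb|$ is bounded on $M_0$.
\end{enumerate}
\end{lem}

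\noindent\textit{Proof of (1).} Since $\dv(f^{-1}X)=\dv V=0$, the measure $f^{-1}d\vol$ on $M_0$ is invariant under the flow of $X$, and hence under $T$. Therefore
$$\int\la S,C\ra\,d\vol=\int\la fS,C\ra\,f^{-1}d\vol=\int\ell\,\la\Sb,C\ra\,f^{-1}d\vol.$$
The right side is unchanged when $S$ is replaced by $\Sb$.\\

\noindent\textit{Proof of (2).} By (\ref{dtheta}), $\Lie_X\theta=f\kappa+df$. Pull back by $t\in T$ and integrate over $T$. The left side gives $\Lie_X\int_Tt^*\theta\,dt=0$, and the right side gives $\ell\,\kb+d\ell$.\\

\noindent\textit{Proof of (3).} Let $C$ be basic, with compact support in $M_0$ and with one more index than $S$. Write $I$ for a multi-index. Applying (\ref{div}) and the divergence theorem to $Y_i=C_{iI}S_I$ gives
$$\int\la DS-\kappa\otimes S,\,C\ra\,d\vol=-\int S_I\,D_iC_{iI}\,d\vol.$$
The tensor $D_iC_{iI}$ is basic. By (1), the right side is unchanged when $S$ is replaced by $\Sb$. Using (1) again, the averages of $DS-\kappa\otimes S$ and $D\Sb-\kappa\otimes\Sb$ have the same integral against every such $C$. Take $C$ to be the difference of these two averages, multiplied by a nonnegative $T$-invariant cutoff function. It follows that the two averages are equal. The second of them is $D\Sb-\kb\otimes\Sb$.\\

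\noindent\textit{Proof of (4).} The function $f$ is Lipschitz, and the differentials of the maps $t\in T$ are uniformly bounded. Hence $\ell$ is Lipschitz, and $\ell\,|\kb|=|d\ell|$ is bounded. The zero set of $f$ is $T$-invariant, so it is also the zero set of $\ell$. As $X(tp)=t_*X(p)$, there is a constant $c$ with $f(tp)\leq cf(p)$ for all $t$ and $p$, so $\ell\leq cf$. Finally, $f\kappa$ is the horizontal part of $\n_VX$. Thus $\ell\,|\kappa|\leq c\max_M|\n X|$.\qed

\section{\bf Proof of Theorem \ref{main1}.}

Throughout this section we assume the hypotheses of Theorem \ref{main1} and keep the notation of Section \ref{averaging}. Put
$$b=\kappa-\kb,\qquad \Qt=Q-\Qb.$$
By Lemma \ref{average}-(2) and (\ref{killing}), the field $\ell V$ is Killing on $M_0$ as soon as $b=0$. We first derive a closed system of equations for $b$ and $\Qt$.

\begin{lem}\label{system}
The following hold on $M_0$.
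\begin{enumerate}
\item The function $|\Omega|^2$ is basic.
\item $D_{(i}b_{j)}=\frac12\Qt_{ij}+b_ib_j+2\,\kb_{(i}b_{j)}$.
\item $D_i\Qt_{ij}-\kappa_i\Qt_{ij}=b_i\Qb_{ij}+\frac12|\Omega|^2b_j$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof of (1).} Subtract the trace of (\ref{HH}) from (\ref{VV}) to obtain
$$\tfrac34|\Omega|^2=\Ric(V,V)-\Ric(e_i,e_i)+\tr\Ric^B.$$
Each term on the right is basic.\\

\noindent\textit{Proof of (2).} By (\ref{HH}), the tensor $D_{(i}\kappa_{j)}-\kappa_i\kappa_j-\frac12Q_{ij}$ is basic, so it equals its own average. Lemma \ref{average}-(3) with $S=\kappa$ computes that average, and we get
$$D_{(i}\kappa_{j)}-\kappa_i\kappa_j-\tfrac12Q_{ij}=D_{(i}\kb_{j)}-\kb_i\kb_j-\tfrac12\Qb_{ij}.$$
Now use $\kappa_i\kappa_j-\kb_i\kb_j=b_ib_j+2\,\kb_{(i}b_{j)}$.\\

\noindent\textit{Proof of (3).} Average (\ref{divQ}), using (1) and Lemma \ref{average}-(3) with $S=Q$. The result is
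$$D_i\Qb_{ij}-\kb_i\Qb_{ij}=\tfrac14D_j|\Omega|^2+\tfrac12|\Omega|^2\kb_j.$$
Subtract this from (\ref{divQ}) and use $\kappa_iQ_{ij}-\kb_i\Qb_{ij}=\kappa_i\Qt_{ij}+b_i\Qb_{ij}$.\qed\\

The main step of the proof is the following identity.

\begin{prop}\label{identity}
On $M_0$,
$$\dv\left(\ell^2\,\Qt(b,\cdot)\right)=\ell^2\left(\tfrac12|\Qt|^2+|\Omega(b,\cdot)|^2+\tfrac12|\Omega|^2|b|^2\right).$$
\end{prop}

\begin{proof}
By (\ref{div}), the symmetry of $\Qt$, and parts (2) and (3) of Lemma \ref{system},
\begin{align*}
\dv\big(\Qt(b,\cdot)\big)&=\big(D_i\Qt_{ij}-\kappa_i\Qt_{ij}\big)b_j+\Qt_{ij}D_{(i}b_{j)}\\
&=\Qb(b,b)+\tfrac12|\Omega|^2|b|^2+\tfrac12|\Qt|^2+\Qt(b,b)+2\,\Qt(b,\kb).
\end{align*}
The term $\Qt(b,b)$ has no sign by itself, but $\Qb(b,b)+\Qt(b,b)=Q(b,b)=|\Omega(b,\cdot)|^2$. The last term is cancelled by the weight, because $d(\ell^2)=-2\ell^2\kb$.
\end{proof}

\begin{lem}\label{Qzero}
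$\Qt=0$ on $M_0$.
\end{lem}

\begin{proof}
If $M_0=M$, integrate Proposition \ref{identity} over $M$. Otherwise, let $r$ denote the distance to $M\setminus M_0$. For small $\epsilon>0$, let $\chi_\epsilon$ be the Lipschitz function that equals $0$ where $r\leq\epsilon^2$, equals $1$ where $r\geq\epsilon$, and equals $\log(r/\epsilon^2)/\log(1/\epsilon)$ in between. Since $M\setminus M_0$ has codimension at least two,
\begin{equation}\label{capacity}
\int|\n\chi_\epsilon|^2\,d\vol\leq\frac{\mathrm{const}}{\log(1/\epsilon)}\longrightarrow0\qquad\text{as }\epsilon\to0.
\end{equation}
Multiply Proposition \ref{identity} by $\chi_\epsilon^2$ and integrate by parts:
\begin{align*}
\tfrac12\int\chi_\epsilon^2\,\ell^2|\Qt|^2&\leq2\int\chi_\epsilon\,\ell^2|\Qt|\,|b|\,|\n\chi_\epsilon|\\
&\leq\tfrac14\int\chi_\epsilon^2\,\ell^2|\Qt|^2+4\int\ell^2|b|^2|\n\chi_\epsilon|^2.
\end{align*}
The last integral tends to zero by Lemma \ref{average}-(4) and (\ref{capacity}). Hence $\Qt=0$.
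\end{proof}

Proposition \ref{identity} now shows that $b$ vanishes wherever $\Omega\neq0$. The next argument works at every point, including those where $\Omega=0$.

\begin{lem}\label{bzero}
$b=0$ on $M_0$.
\end{lem}

\begin{proof}
Let $\gamma$ be a unit speed geodesic of $M$ with $\gamma(0)\in M_0$ and $\gamma'(0)$ horizontal. Let $I$ be the largest open interval containing $0$ on which $\gamma$ stays in $M_0$. Then $\gamma$ is horizontal on $I$. Define $y=\ell^2\,b(\gamma')$ on $I$. By Lemmas \ref{average}-(2), \ref{system}-(2), and \ref{Qzero},
$$y'=\ell^2\big(Db(\gamma',\gamma')-2\,\kb(\gamma')\,b(\gamma')\big)=\ell^2\,b(\gamma')^2=\ell^{-2}y^2.$$

Suppose that $y(0)\neq0$. By uniqueness for ordinary differential equations, $y$ has no zero in $I$, and so $(-1/y)'=\ell^{-2}$. The integral of $\ell^{-2}$ along $\gamma$ diverges at both ends of $I$. At an infinite end, this holds because $\ell$ is bounded. At a finite end $s_0$, it holds because $\ell(\gamma(s))\leq\mathrm{const}\cdot|s-s_0|$ by Lemma \ref{average}-(4). Thus $-1/y$ takes every real value on $I$, including $0$, which is impossible.

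Hence $b(\gamma'(0))=0$. Since $b$ is a horizontal form and $\gamma'(0)$ is an arbitrary horizontal unit vector, $b=0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main1}.} By Lemmas \ref{bzero} and \ref{average}-(2), $\kappa=-d\log\ell$. By (\ref{killing}), the vector field
\begin{equation}\label{K}
K=\ell\,V
\end{equation}
is Killing on $M_0$. If $M_0\neq M$, extend $K$ by zero to a continuous vector field on $M$. For any smooth symmetric two-tensor $S$ on $M$ we have $\int\la K,\dv(\chi_\epsilon S)\ra=0$. Letting $\epsilon\to0$ and using (\ref{capacity}) shows that $\Lie_Kg=0$ on $M$ in the sense of distributions. The operator $K\mapsto\Lie_Kg$ has injective symbol, so $K$ is smooth by elliptic regularity.

The field $K$ vanishes on $M\setminus M_0$ and is a positive multiple of $X$ on $M_0$. It therefore has the same zeros and orbits as $X$.\qed

\section{\bf Proof of Theorem \ref{main2}.}

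In this section $M$ is closed, $TM=E_1\oplus E_2$ is a parallel orthogonal splitting, and $\F$ is a one-dimensional metric foliation. After passing to a double cover, we may assume that $V$ is globally defined. Let $\Pi_a$ be the orthogonal projection onto $E_a$, and put $V_a=\Pi_aV$, for $a=1,2$.

\begin{lem}\label{twist}
For each horizontal vector $\xi$ and for $a=1,2$, we have $\la\n_{\Pi_a\xi}V,\xi\ra=0$.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_a$. Let $N$ be the compact manifold of horizontal unit vectors. It is preserved by the geodesic flow $\Phi_s$. Define functions on $N$ by
$$u(\xi)=\la V,\Pi\xi\ra,\qquad w(\xi)=\la\n_{\Pi\xi}V,\xi\ra=u(\xi)\kappa(\xi)+\tfrac12\Omega(\Pi\xi,\xi),$$
where the last equality is (\ref{nablaV}).

Let $\gamma$ be the geodesic with $\gamma'(0)=\xi\in N$. Near any of its points, $\gamma$ belongs to a one-parameter family of horizontal lifts of a single geodesic of a local quotient $B$. The variation field of this family is a Jacobi field $hV$, with $h'=h\la\n_V\gamma',V\ra=-\kappa(\gamma')h$. Consequently,
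$$J(s)=h_s(\xi)\,V(\gamma(s)),\qquad\text{where}\quad h_s(\xi)=\exp\Big(-\int_0^s\kappa(\gamma')\Big),$$
is a Jacobi field along all of $\gamma$. By (\ref{nablaV}),
$$\la J,\Pi\gamma'\ra=h_s(\xi)\,u(\Phi_s\xi),\qquad\la J',\Pi\gamma'\ra=-h_s(\xi)\,w(\Phi_s\xi).$$
The field $\Pi\gamma'$ is parallel along $\gamma$. Also $\la R(J,\gamma')\gamma',\Pi\gamma'\ra=0$, because the skew-symmetric map $R(J,\gamma')$ commutes with $\Pi$. So $\la J,\Pi\gamma'\ra$ is an affine function of $s$, and
\begin{equation}\label{affine}
h_s\cdot(w\circ\Phi_s)=w,\qquad h_s\cdot(u\circ\Phi_s)=u-s\,w.
\end{equation}

Let $m$ be the finite measure on $N$ determined by $d\vol$ and the round measure on the horizontal unit spheres. Locally, $N$ fibers over the unit tangent bundle of $B$, with fibers identified with pieces of leaves. The measure $m$ is obtained by integrating arc length on these fibers against the Liouville measure of $B$. For small $s$, the map $\Phi_s$ covers the geodesic flow of $B$, which preserves the Liouville measure, and it stretches the fibers by the factor $h_s$. Hence $\Phi_s^*m=h_s\,m$ for small $s$, and then for all $s$ by composition.

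By the first equation in (\ref{affine}), the open set $U=\{w>0\}$ is invariant under $\Phi_s$. By the second,
$$\int_Uu\,dm=\int_Uh_s\cdot(u\circ\Phi_s)\,dm=\int_Uu\,dm-s\int_Uw\,dm.$$
So $U$ is empty. The same argument applies to $\{w<0\}$.
\end{proof}

\begin{lem}\label{split}
For all $\xi_1\in E_1$ and $\xi_2\in E_2$ at a common point,
\begin{enumerate}
\item $\n_{\xi_1}V_2=\kappa(\xi_1)V_2$ and $\n_{\xi_2}V_1=\kappa(\xi_2)V_1$,
\item $\la\n_{\xi_a}V_a,\xi_a\ra=\kappa(\xi_a)\la V_a,\xi_a\ra$ for $a=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{twist}, the quadratic form $\xi\mapsto\la\n_{\Pi_a\xi}V,\xi\ra$ vanishes on the kernel of $\theta$. It therefore equals $\alpha_a(\xi)\theta(\xi)$ for a unique smooth one-form $\alpha_a$. By (\ref{nablaV}), $\alpha_1+\alpha_2=\kappa$. Take $a=1$ and $\xi=\xi_1+\xi_2$, and separate the terms by their degree in $\xi_2$:
\begin{align*}
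\la\n_{\xi_1}V_1,\xi_1\ra&=\alpha_1(\xi_1)\theta(\xi_1),\\
\la\n_{\xi_1}V_2,\xi_2\ra&=\alpha_1(\xi_1)\theta(\xi_2)+\alpha_1(\xi_2)\theta(\xi_1),\\
0&=\alpha_1(\xi_2)\theta(\xi_2).
\end{align*}
The third equation shows that $\alpha_1$ vanishes on $E_2$ wherever $V_2\neq0$. The second shows the same on the interior of $\{V_2=0\}$, where $V_1\neq0$. The union of these two sets is dense, so $\alpha_1$ vanishes on $E_2$ everywhere. By symmetry, $\alpha_2$ vanishes on $E_1$. Thus $\alpha_a=\kappa\circ\Pi_a$, and the first two equations, together with their counterparts for $a=2$, give the lemma.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main2}.} If $V_2\equiv0$, then $\n_{\xi_2}V=\kappa(\xi_2)V$ by Lemma \ref{split}-(1). Since $V$ has unit length, it is parallel along $E_2$. The case $V_1\equiv0$ is the same. So assume that neither $V_1$ nor $V_2$ vanishes identically. By Lemma \ref{closed}, it suffices to show that $\omega=d\kappa$ is zero.

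By the de Rham theorem, the universal cover of $M$ is a Riemannian product $M_1\times M_2$ whose factors are tangent to $E_1$ and $E_2$. Let $Y_1$ and $Y_2$ be vector fields lifted from the two factors. Then $\n_{Y_1}Y_2=\n_{Y_2}Y_1=0$ and $R(Y_1,Y_2)=0$. Differentiate the equation
$$\la\n_{Y_1}V_1,Y_1\ra=\kappa(Y_1)\la V_1,Y_1\ra$$
along $Y_2$, and use $\n_{Y_2}V_1=\kappa(Y_2)V_1$ on both sides. This gives
$$\big(Y_1(\kappa(Y_2))+\kappa(Y_1)\kappa(Y_2)\big)\la V_1,Y_1\ra=\big(Y_2(\kappa(Y_1))+\kappa(Y_1)\kappa(Y_2)\big)\la V_1,Y_1\ra,$$
that is, $\omega(Y_1,Y_2)\la V_1,Y_1\ra=0$. Hence $\omega(E_1,E_2)=0$ wherever $V_1\neq0$. By symmetry the same holds wherever $V_2\neq0$, and so it holds everywhere. Since $\omega$ is closed, it follows that $\omega=\omega_1+\omega_2$, where $\omega_a$ is pulled back from $M_a$.

Choose a point $(p_1,p_2)$ at which $V_2\neq0$. By Lemma \ref{split}-(1), $V_2$ satisfies a linear differential equation along each curve in the slice $M_1\times\{p_2\}$. Therefore $V_2$ has no zero on this slice, and $\kappa$ restricts there to $d\log|V_2|$. Thus $\omega_1=0$. In the same way, $\omega_2=0$.\qed

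\section{\bf Proof of the Main Theorem.}

The case of nonpositive Ricci curvature is elementary. The integration in the next proof is classical; compare \cite{Ra}.

\begin{lem}\label{nonpositive}
Let $\F$ be a one-dimensional metric foliation of a closed manifold $M$. Suppose that $\F$ is tangent to a parallel subbundle $E\subset TM$ on which $\Ric=\lambda g$ for a constant $\lambda\leq0$. Then $\kappa=0$.
\end{lem}

\begin{proof}
By (\ref{div}) and (\ref{VV}), $\lambda=\dv\kappa+\frac14|\Omega|^2$. Integrating over $M$ gives $\lambda=0$ and $\Omega=0$. So $\Hc$ is integrable, and its leaves are totally geodesic and locally isometric to the local quotients of $\F$. By (\ref{dtheta}), $\theta\wedge d\kappa=0$, so $\kappa$ restricts to a closed form on each leaf of $\Hc$. By (\ref{VV}), $D_i\kappa_i=|\kappa|^2$. Since $E$ is parallel, $\n_VV$ lies in $E$, and hence $\Ric(\kappa,\kappa)=0$. Then (\ref{HH}) gives
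$$\Ric^B(\kappa,\kappa)=|\kappa|^4-\tfrac12\la\kappa,D|\kappa|^2\ra.$$
The Bochner formula on a leaf of $\Hc$ now reads
$$\tfrac12D_iD_i|\kappa|^2=|D\kappa|^2+\tfrac12\la\kappa,D|\kappa|^2\ra+|\kappa|^4.$$
At a point where $|\kappa|^2$ attains its maximum over $M$, this forces $|\kappa|^4\leq0$.
\end{proof}

\noindent\textit{Proof of the Main Theorem.} Let $M$ be closed with parallel Ricci tensor. Suppose, for a contradiction, that $\F$ is a one-dimensional metric foliation of $M$ that is not homogeneous.

The eigenvalues of the Ricci tensor are constant and its eigenbundles are parallel. Choose an eigenbundle $E$, with eigenvalue $\lambda$, that is not everywhere orthogonal to $\F$. Apply Theorem \ref{main2} to the splitting $E\oplus E^\perp$. It shows that $V$ is tangent to $E$ and parallel along $E^\perp$. When $M$ is Einstein, $E=TM$ and this step is not needed.

If $\lambda\leq0$, then $\kappa=0$ by Lemma \ref{nonpositive}. So $\F$ is homogeneous by Lemma \ref{closed}, a contradiction.

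If $\lambda>0$, write the universal cover of $M$ as a Riemannian product $M_1\times M_2$ with $M_1$ tangent to $E$. The factor $M_1$ is simply connected and Einstein, and it is closed by Myers' theorem. The lift of $V$ is pulled back from $M_1$, where it defines a metric foliation $\F_1$. By Theorem \ref{ghys}, $\F_1$ is the orbit foliation of a nowhere vanishing vector field that is Killing for some metric on $M_1$. By Theorem \ref{main1}, $\F_1$ is the orbit foliation of a Killing field of the Einstein metric. This field is also Killing on $M_1\times M_2$. So $\F$ is homogeneous, again a contradiction.\qed\\

\noindent\textit{Proof of Corollary \ref{global}.} Part (1) follows from the Main Theorem and Lemma \ref{closed}.

The generator of a smooth circle action is Killing for an averaged metric, so Theorem \ref{main1} applies to it whenever the orbits form a metric foliation away from the fixed points. For (2), let $L$ be the function giving the length of the fibers. The field $X=LV$ generates a smooth free circle action of period one. By Remark \ref{circle}, $\ell=L$, so the Killing field (\ref{K}) is $X$ itself.

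For (3), Galaz-Garc\'ia and Radeschi \cite[Theorem 3.11]{GaRa} proved that a singular Riemannian foliation with closed leaves on a closed simply connected manifold, whose regular leaves are circles, is the orbit decomposition of a smooth circle action. Let $X$ generate this action, with period one. Then $\ell(p)$ is the distance that $p$ travels along its orbit in unit time under the flow of $X$. The Killing field (\ref{K}) moves $p$ the same distance along the same orbit in unit time. Its flow is therefore an isometric circle action with the given orbits.\qed

\end{document}
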